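\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\kp}{\kappa}
\newcommand{\ve}{\varepsilon}

\title[Transposed Poisson structures via roots]
{Transposed Poisson structures on Lie incidence algebras via roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

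\begin{document}

\begin{abstract}
Let $X$ be a finite connected poset and $K$ a field of characteristic different
from $2$. We give short self-contained proofs of the descriptions, due to
Kaygorodov and Khrypchenko, of the $\frac12$-derivations and the transposed
Poisson structures of the Lie algebra $I(X,K)$. The second description needs a
correction, which we supply. The commutative products satisfying the transposed
Leibniz rule are exactly the sums of a central product, a mutational structure
and a $\lb$-structure. Such a sum is associative if and only if one scalar
identity holds, and we find all the solutions of this identity. The original
formulation, which instead requires the central summand to be associative, is
valid precisely when $X$ has no extreme pairs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Poisson algebra carries two operations, and a classical problem is to fix one
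of them and find all the choices for the other; for incidence algebras see
\cite{KKP}. The same problem arises for the \textit{transposed Poisson algebras}
of Bai, Bai, Guo and Wu \cite{BBGW}, whose Leibniz rule has the product and the
bracket interchanged. Ferreira, Kaygorodov and Lopatkin \cite{FKL} observed that
the multiplication operators of such an algebra are $\frac12$-derivations in the
sense of Filippov \cite{Fil}. This led to classifications for the Witt and
Virasoro algebras \cite{FKL}, Block Lie algebras \cite{KKB}, Witt type algebras
\cite{KKW} and upper triangular matrices \cite{KKT}. The complex
$3$-dimensional case is treated in \cite{BFK}.

Kaygorodov and Khrypchenko \cite{KK} considered the incidence algebra $I(X,K)$
of a finite connected poset over a field of characteristic zero. They described
its $\frac12$-derivations in \cite[Theorem 2.30]{KK}. Their main result,
\cite[Theorem 3.20]{KK}, states that the transposed Poisson structures on
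$I(X,K)$ are exactly the sums of a structure of Poisson type, a mutational
structure and a $\lb$-structure. (All references to \cite{KK} are to its arXiv
text.) The proof, the only one we know of, restricts to chains in order to apply
\cite{KKT}, develops a calculus of sums along walks, and checks associativity
case by case on triples of basis elements.

In this paper we replace these steps by three observations about the
\textit{roots} $f\mapsto f(x,x)-f(y,y)$, where $x<y$. First, distinct roots are
not proportional, so one comparison of coefficients gives all the
$\frac12$-derivations (Proposition \ref{half}). Second, evaluating the roots at
the single product $e_x\cdot e_y$ shows that the $\lb$-part lives on the bridges
of the comparability graph. Third, each root gives a map to the dual numbers that
is multiplicative up to a constant factor, which forces all associators to be
central. The main result, Theorem \ref{main}, depends only on Proposition
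\ref{half} and Lemma \ref{bridge}. No external result is used, and
$\mathrm{char}(K)\ne2$ suffices.

The argument also shows that \cite[Theorem 3.20]{KK} cannot be proved word for
word: both of its implications fail whenever $X$ has an extreme pair, and already
for the chain $1<2$ (Corollary \ref{original} and Example \ref{T2}). The
decomposition into three summands is correct, and so is the description of the
summands. What must be changed is the associativity condition on the central
summand, which has to involve $\lb$. Theorem \ref{main} is the corrected
statement, for all finite connected posets, and Proposition \ref{solutions}
solves the new condition. If there are no extreme pairs, Theorem \ref{main} gives
the original statement.

The three classes of products, the extreme pairs, and the plan of combining
$\frac12$-derivations with commutativity all come from \cite{KK}. Comparing
weights is a standard technique, used for instance in \cite{FKL,KKB}. A
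coordinate form of the relation \eqref{matched} occurs in
\cite[Corollary 2.14]{KK}. It occurs earlier, together with the cycles of the
comparability graph, in the work of Jia and Xiao on commuting maps
\cite[Definition 2.3 and Lemma 2.7]{JX}.

\section{Definitions and preliminaries}

\subsection{Transposed Poisson algebras}

We work over a field $K$ with $\mathrm{char}(K)\ne 2$ and write $\gen S$ for the
linear span of $S$.

\begin{defn}
Let $L$ be a Lie algebra. A linear map $\vf:L\to L$ is a
\textit{$\frac12$-derivation} if
\[
2\vf([f,g])=[\vf(f),g]+[f,\vf(g)]\quad\text{for all }f,g\in L.
\]
We call a commutative bilinear product $\cdot$ on $L$ \textit{compatible} if it
satisfies the transposed Leibniz rule
\[
2h\cdot[f,g]=[h\cdot f,g]+[f,h\cdot g],
\]
that is, if all its multiplication operators are $\frac12$-derivations. A
\textit{transposed Poisson structure} on $L$ is a compatible product that is
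associative.
\end{defn}

\subsection{Posets, incidence algebras and roots}

Fix a finite connected poset $X$ and a base point $u_0\in X$, and put
$X^2_<=\{(x,y)\mid x<y\}$. The \textit{comparability graph} $G$ has vertex set
$X$ and one undirected edge for each element of $X^2_<$. The \textit{Hasse graph}
$H$ keeps only the edges $(x,y)$ in which $y$ covers $x$. Both graphs are
connected. A \textit{cycle in $X$} means a cycle of $H$.

The incidence algebra $I(X,K)$ is spanned by the matrix units $e_{xy}$ with
$x\le y$, and $f(x,y)$ denotes the coefficient of $e_{xy}$ in $f$. From now on
$L$ is $I(X,K)$ with the commutator bracket. Put $e_x=e_{xx}$,
$e_Y=\sum_{y\in Y}e_y$ for $Y\subseteq X$, and $\dl=e_X$. Then
\[
L=D\oplus J,\qquad D=\gen{e_x\mid x\in X},\qquad J=\gen{e_{xy}\mid x<y}=[L,L].
\]
For $\af=(x,y)\in X^2_<$ and $f\in L$ write
\[
e_\af=e_{xy},\qquad f_\af=f(x,y),\qquad \af(f)=f(x,x)-f(y,y).
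\]
Thus $\af$ denotes a pair, an edge of $G$, and a linear functional vanishing on
$J$, which we call a \textit{root}. We shall use the following four facts.

\begin{enumerate}[(F1)]
\item We have $[d,e_\af]=\af(d)e_\af$ for $d\in D$.
\item If $\af=(x,y)$, then $\bt(e_x)\bt(e_y)$ equals $-1$ for $\bt=\af$ and $0$
for every other root $\bt$. Hence any two distinct roots are linearly independent
on $D$.
\item An element of $D$ killed by all the roots lies in $\gen\dl$, since $X$ is
connected. Together with (F1), this shows that $\gen\dl$ is the center of $L$.
\item The center $Z(J)$ of $J$ is spanned by the $e_{xy}\in J$ with $x$ minimal
and $y$ maximal (cf.\ \cite[Proposition 2.5]{FKS}). This is read off from
\[
[c,e_{uv}]=\sum_{x<u}c(x,u)e_{xv}-\sum_{y>v}c(v,y)e_{uy}\qquad(c\in J,\ u<v).
\]
For such $e_\af$ we have $[f,e_\af]=\af(f)e_\af$ for all $f\in L$.
\end{enumerate}

\section{\texorpdfstring{$\frac12$}{1/2}-derivations of the incidence algebra}

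\subsection{The general form of a \texorpdfstring{$\frac12$}{1/2}-derivation}

\begin{defn}
A map $\sg:X^2_<\to K$ and a linear map $\tau:D\to D$ are \textit{matched} if
\begin{equation}\label{matched}
\af(\tau(d))=\sg(\af)\af(d)\quad\text{for all }\af\in X^2_<,\ d\in D.
\end{equation}
\end{defn}

\begin{prop}\label{half}
The $\frac12$-derivations of $L$ are exactly the linear maps given by
\begin{equation}\label{form}
\vf(d)=[c,d]+\tau(d)\quad(d\in D),\qquad \vf(e_\af)=\sg(\af)e_\af,
\end{equation}
where $c\in Z(J)$ and $\sg,\tau$ are matched. The triple $(c,\sg,\tau)$ is
determined by $\vf$.
\end{prop}

\begin{proof}
Let $\vf$ be a $\frac12$-derivation and $a,d\in D$. Since $[a,d]=0$, we have
$[a,\vf(d)]=[d,\vf(a)]$, that is, $\af(a)\vf(d)_\af=\af(d)\vf(a)_\af$ for all
$\af$. For each $\af$ choose $a$ with $\af(a)=1$ and put $c_\af=-\vf(a)_\af$.
This defines $c\in J$ such that $\vf(d)=[c,d]+\tau(d)$ with $\tau(d)\in D$.

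Fix $\af$ and put $p=\vf(e_\af)$ and $r=[c,e_\af]$. By the Jacobi identity,
$[[c,d],e_\af]=\af(d)r-[d,r]$. So applying $2\vf$ to (F1) gives
\[
2\af(d)p-[d,p]=\af(d)r-[d,r]+\af(\tau(d))e_\af\quad\text{for all }d\in D.
\]
Every term except the first lies in $J$, so $p\in J$. For $\bt\ne\af$ the
coefficient of $e_\bt$ gives
\[
p_\bt\,(2\af-\bt)=r_\bt\,(\af-\bt).
\]
By (F2) we get $2p_\bt=r_\bt=p_\bt$, whence $p_\bt=r_\bt=0$. Also
$r_\af=\af(c)=0$. Thus $r=0$ and $p=\sg(\af)e_\af$ for a scalar $\sg(\af)$, and
the coefficient of $e_\af$ gives \eqref{matched}. As $\af$ was arbitrary,
$c\in Z(J)$.

Conversely, let $\vf$ be given by \eqref{form}. The map $\ad_c=[c,-]$ is a
derivation vanishing on $[L,L]$, so it is a $\frac12$-derivation. For
$\psi=\vf-\ad_c$ it is enough, by skew-symmetry, to check that
$\psi([f,g])=[\psi(f),g]$ on basis elements. If $f$ or $g$ is diagonal, this
follows from (F1) and \eqref{matched}. If $[e_\af,e_\bt]\ne0$, then $\af\ne\bt$
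and $[e_\af,e_\bt]=\pm e_\gm$ with $\gm=\af+\bt$. Now \eqref{matched} yields
$\sg(\gm)(\af+\bt)=\sg(\af)\af+\sg(\bt)\bt$, so $\sg(\gm)=\sg(\af)$ by (F2), as
required.

Finally, $\sg$ and $\tau$ are read off from \eqref{form}, and $c$ from
$\vf(d)_\af=-c_\af\af(d)$.
\end{proof}

\subsection{Maps constant on chains and cycles}

This subsection recovers \cite[Theorem 2.30]{KK} and is not used in Section
\ref{sec-TP}. A map $\sg:X^2_<\to K$ is \textit{constant on chains and cycles} if
it takes one value on the pairs contained in any given chain, and one value on
the edges of any given cycle in $X$.

\begin{lem}\label{cycles}
A map $\sg$ is matched with some $\tau$ if and only if it is constant on chains
and cycles.
\end{lem}

\begin{proof}
For $d=e_x$ and $t=\tau(e_x)$, condition \eqref{matched} says two things: the
function $v\mapsto t(v,v)$ is constant on each component of $G-x$, and the value
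of $\sg$ on an edge joining $x$ to $v$ is $t(x,x)-t(v,v)$. So, if $\tau$ exists,
$\sg$ agrees on the two edges at $x$ of any cycle of $G$ through $x$. Hence $\sg$
is constant on every cycle of $G$. This includes the cycles in $X$. It also
covers chains, because any two distinct edges of a complete graph lie on a common
cycle.

Conversely, let $x\in X$ and let $C$ be a component of $H-x$. Any two edges of
$H$ from $x$ to $C$ lie on a common cycle of $H$, so $\sg$ has a single value
$\sg_C$ on these edges. Put $\tau(e_x)=-\sum_C\sg_Ce_C$. Then \eqref{matched}
holds whenever $\af$ is an edge of $H$. Any root is the sum of the roots along a
saturated chain, and $\sg$ is constant on that chain. So \eqref{matched} holds
for all $\af$.
\end{proof}

By (F3), the $\tau$ matched with a given $\sg$ is unique up to adding an
arbitrary linear map $D\to\gen\dl$. So exactly one choice satisfies
$\tau(d)(u_0,u_0)=0$ for all $d$. Let $\vf_\sg$ be the map \eqref{form} with this
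$\tau$ and $c=0$. For $\kp:X\to K$ define $\vf_\kp$ by $\vf_\kp(e_x)=\kp(x)\dl$
and $\vf_\kp(J)=0$. Proposition \ref{half} and Lemma \ref{cycles} now give the
following.

\begin{thrm}
The $\frac12$-derivations of $L$ are exactly the maps
$\ad_c+\vf_\sg+\vf_\kp$, where $c\in Z(J)$, the map $\sg$ is constant on chains
and cycles, and $\kp:X\to K$. The triple $(c,\sg,\kp)$ is unique. \qed
\end{thrm}

\section{Transposed Poisson structures on the incidence algebra}\label{sec-TP}

\subsection{Three classes of products}

Let $\mu$ be a symmetric bilinear form on $D$, extended to $L$ by $\mu(J,L)=
\mu(L,J)=0$. It defines the \textit{central product}
\[
f\cdot_\mu g=\mu(f,g)\dl .
\]
The structures \textit{of Poisson type} are the central products that are
associative.

An element $\nu\in Z(J)$ defines the \textit{mutational structure}
\[
f\cdot_\nu g=[[f,\nu],g]=-\sum_\af\nu_\af\,\af(f)\af(g)\,e_\af,
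\]
where the second equality follows from (F4).

For the third class, recall from \cite{KK} that $(x,y)\in X^2_<$ is
\textit{extreme} if $\{x,y\}$ is a maximal chain and no cycle in $X$ contains
both $x$ and $y$. The set of extreme pairs is denoted by $X^2_e$.

\begin{lem}\label{bridge}
For $\af=(x,y)\in X^2_<$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\af$ is extreme;
\item $\af$ is a bridge of $G$, that is, $x$ and $y$ lie in different components
of $G-\af$;
\item some $w\in D$ satisfies $\af(w)=1$ and $\bt(w)=0$ for all $\bt\ne\af$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition (iii) asks for a function on $X$ that is constant on the components of
$G-\af$ and whose values at $x$ and $y$ differ by $1$. So it is equivalent to
(ii).

If $\{x,y\}$ is not a maximal chain, then $\af$ lies in a triangle of $G$, and
both (i) and (ii) fail. If it is a maximal chain, then $\af$ is an edge of $H$,
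and a saturated chain refining any other edge of $G$ does not use $\af$. Hence
$G-\af$ and $H-\af$ have the same components. Finally, $x$ and $y$ are joined in
$H-\af$ exactly when some cycle of $H$ contains both.
\end{proof}

For $\af\in X^2_e$ let $w_\af$ be the element in (iii) normalized by
$w_\af(u_0,u_0)=0$. It is unique by (F3). A map $\lb:X^2_e\to K$,
$\af\mapsto\lb_\af$, defines the \textit{$\lb$-structure}
\begin{equation}\label{lambda}
f\cdot_\lb g=\sum_{\af\in X^2_e}\lb_\af\Big(\af(f)\af(g)\,w_\af
+\big(\af(f)g_\af+\af(g)f_\af\big)e_\af\Big).
\end{equation}
We put $\lb_\af=0$ for $\af\notin X^2_e$.

\begin{rem}
This is the $\lb$-structure of \cite[Definition 3.13]{KK}. There $V_{xy}$ is the
component of $H-(x,y)$ not containing $u_0$, and $\sgn_{u_0}(x,y)$ is $1$ if
$y\in V_{xy}$ and $-1$ otherwise. Hence $w_{(x,y)}=-\sgn_{u_0}(x,y)e_{V_{xy}}$.
By \eqref{lambda}, the possibly nonzero products of basis elements are
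\[
e_x\cdot_\lb e_\af=-e_y\cdot_\lb e_\af=\lb_\af e_\af,\qquad
e_x\cdot_\lb e_y=-\lb_\af w_\af,\qquad
e_z\cdot_\lb e_z=\sum_{\bt\ni z}\lb_\bt w_\bt,
\]
where $\af=(x,y)\in X^2_e$ and $\bt$ runs over the extreme pairs containing $z$.
These are the defining formulas of \cite{KK}.
\end{rem}

\subsection{The classification}

\begin{thrm}\label{main}
The compatible products on $L$ are exactly the sums
\begin{equation}\label{sum}
f\cdot g=f\cdot_\mu g+f\cdot_\nu g+f\cdot_\lb g
\end{equation}
of a central product, a mutational structure and a $\lb$-structure, and
$\mu,\nu,\lb$ are determined by the product. The sum \eqref{sum} is a transposed
Poisson structure if and only if, for all $a,b,d\in D$,
\begin{equation}\label{assoc}
\mu(a,b)\mu(\dl,d)+\mu(a\cdot_\lb b,d)=\mu(b,d)\mu(\dl,a)+\mu(a,b\cdot_\lb d).
\end{equation}
\end{thrm}

\begin{proof}
\textit{Step 1. Every sum is compatible.} The product \eqref{sum} is commutative.
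The multiplication by $e_\af$ is $f\mapsto\lb_\af\af(f)e_\af$. It is zero unless
$\af$ is extreme, and then it is $\ad_c$ with $c=-\lb_\af e_\af\in Z(J)$, by (F4).
The multiplication by $d\in D$ has the form \eqref{form} with
\[
c=[d,\nu]\in Z(J),\qquad \sg(\af)=\lb_\af\af(d),\qquad
\tau(a)=\mu(d,a)\dl+d\cdot_\lb a,
\]
and $\sg,\tau$ are matched by the definition of the $w_\af$. So Proposition
\ref{half} applies in both cases.

\textit{Step 2. Every compatible product is a sum.} Let $\cdot$ be compatible and
$a,d\in D$. By Proposition \ref{half}, $d\cdot e_\af\in\gen{e_\af}$. So the
multiplication by $e_\af$ sends $D$ into $J$. Its $\tau$ is therefore zero, its
$\sg$ is zero by \eqref{matched}, and it equals some $\ad_c$. Putting
$\lb_\af=-c_\af$, we obtain
\begin{equation}\label{onJ}
J\cdot J=0,\qquad d\cdot e_\af=\lb_\af\af(d)e_\af.
\end{equation}
Now apply Proposition \ref{half} to the multiplication by $d$. Its $\sg$ is
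given by \eqref{onJ}, so for some $c(d)\in Z(J)$ and all $\af$ we have
\begin{equation}\label{onD}
\af(d\cdot a)=\lb_\af\af(d)\af(a),\qquad (d\cdot a)_\af=-c(d)_\af\,\af(a).
\end{equation}

Take $\af=(x,y)$, $d=e_x$ and $a=e_y$ in the first equality, written for all the
roots. By (F2), the diagonal part of $e_x\cdot e_y$ is killed by every
$\bt\ne\af$, while $\af$ takes the value $-\lb_\af$ on it. By Lemma \ref{bridge},
$\lb_\af=0$ unless $\af$ is extreme.

By commutativity, the second equality gives $c(d)_\af\af(a)=c(a)_\af\af(d)$.
Choosing $a$ with $\af(a)=1$, we find a scalar $\nu_\af$ such that
$c(d)_\af=\nu_\af\af(d)$ for all $d$. By (F4), the element
$\nu=\sum_\af\nu_\af e_\af$ lies in $Z(J)$.

Subtract $\cdot_\nu$ and $\cdot_\lb$ from $\cdot$. By \eqref{onJ}, the difference
vanishes when one factor is in $J$. By \eqref{onD}, its values on $D\times D$ are
diagonal and killed by all the roots. So it is a central product, by (F3).

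For uniqueness, note that any sum \eqref{sum} satisfies
$d\cdot e_\af=\lb_\af\af(d)e_\af$ and $(d\cdot a)_\af=-\nu_\af\af(d)\af(a)$, as
well as
\begin{equation}\label{mu}
(f\cdot g)(u_0,u_0)=\mu(f,g).
\end{equation}

\textit{Step 3. Associativity.} Let $K[\ve]$, $\ve^2=0$, be the algebra of dual
numbers. For each root $\af$ define
\[
\pi_\af:L\to K[\ve],\qquad \pi_\af(f)=\af(f)+f_\af\,\ve.
\]
For the product \eqref{sum}, the definitions of the three summands give
\[
\pi_\af(f\cdot g)=(\lb_\af-\nu_\af\ve)\,\pi_\af(f)\,\pi_\af(g).
\]
Hence $\pi_\af$ kills $(f\cdot g)\cdot h-f\cdot(g\cdot h)$. By (F3), the kernels
of the $\pi_\af$ intersect in $\gen\dl$. So \eqref{mu} gives
\begin{equation}\label{associator}
(f\cdot g)\cdot h-f\cdot(g\cdot h)
=\big(\mu(f\cdot g,h)-\mu(f,g\cdot h)\big)\dl.
\end{equation}
The right-hand side depends only on the diagonal parts $a,b,d$ of $f,g,h$. Since
$a\cdot b\equiv\mu(a,b)\dl+a\cdot_\lb b$ modulo $J$, it vanishes exactly when
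\eqref{assoc} holds.
\end{proof}

\subsection{The associativity condition}

The element $\nu$ does not occur in \eqref{assoc}, and for $\lb=0$ this condition
says that $\cdot_\mu$ is of Poisson type. We now solve it for every $\lb$. Below,
$\rho$ denotes a linear functional on $L$ with $\rho(J)=0$ and $\rho(\dl)=1$.

\begin{prop}\label{solutions}
A form $\mu$ satisfies \eqref{assoc} if and only if one of the following holds,
where $a,b$ run over $D$:
\begin{enumerate}[\rm(i)]
\item $\mu(\dl,-)=0$, and $\mu(w_\af,-)\in\gen\af$ whenever $\lb_\af\ne0$;
\item $\mu(a,b)=k\rho(a)\rho(b)-\rho(a\cdot_\lb b)$ for some $\rho$ and some
scalar $k\ne0$;
\item $\mu(a,b)=\lb_\gm\big(\gm(a)\rho(b)+\rho(a)\gm(b)\big)-\rho(a\cdot_\lb b)$
for some $\rho$ and some $\gm$ with $\lb_\gm\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=\mu(\dl,-)$ and note that $a\cdot_\lb\dl=0$ and
$a\cdot_\lb w_\af=\lb_\af\af(a)w_\af$. Assume \eqref{assoc}. For $d=\dl$ it reads
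\begin{equation}\label{char}
m(\dl)\mu(a,b)+m(a\cdot_\lb b)=m(a)m(b).
\end{equation}

\textit{Case 1.} $m=0$. Taking $b=d=w_\af$ in \eqref{assoc}, we get
$\lb_\af\af(a)\mu(w_\af,w_\af)=\lb_\af\mu(a,w_\af)$, which gives (i).

\textit{Case 2.} $m(\dl)\ne0$. Then \eqref{char} is (ii) with $k=m(\dl)$ and
$\rho=m/k$.

\textit{Case 3.} $m(\dl)=0$ and $m\ne0$. By \eqref{char}, $m(a\cdot_\lb b)$ is not
identically zero, so $\lb_\gm m(w_\gm)\ne0$ for some $\gm$. Taking $b=w_\gm$ in
\eqref{char}, we get $m=\lb_\gm\gm$. Put $q=w_\gm/\lb_\gm$ and $\rho=\mu(q,-)$.
Then $\rho(\dl)=m(q)=1$ and $b\cdot_\lb q=m(b)q$, so \eqref{assoc} with $d=q$ is
(iii).

Conversely, in (i) write $\mu(w_\af,-)=t_\af\af$ for $\lb_\af\ne0$. Both sides of
\eqref{assoc} then equal $\sum\lb_\af t_\af\af(a)\af(b)\af(d)$. In (ii) and (iii)
the product \eqref{sum} satisfies, respectively,
\[
\rho(f\cdot g)=k\rho(f)\rho(g)\qquad\text{and}\qquad
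\rho(f\cdot g)=\chi(f)\rho(g)+\rho(f)\chi(g),
\]
where $\chi=\lb_\gm\gm$ satisfies $\chi(f\cdot g)=\chi(f)\chi(g)$. In both cases
$\rho((f\cdot g)\cdot h)$ is symmetric in $f,g,h$. So $\rho$ kills the associator
\eqref{associator}, which must vanish because $\rho(\dl)=1$.
\end{proof}

We can now compare Theorem \ref{main} with \cite[Theorem 3.20]{KK}.

\begin{cor}\label{original}
If $X^2_e=\emptyset$, the transposed Poisson structures on $L$ are exactly the
sums of a structure of Poisson type and a mutational structure. If
$X^2_e\ne\emptyset$, then
\begin{enumerate}[\rm(a)]
\item some sum of a structure of Poisson type and a $\lb$-structure is not
associative;
\item some transposed Poisson structure on $L$ is not isomorphic to any sum of a
structure of Poisson type, a mutational structure and a $\lb$-structure.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is Theorem \ref{main} with $\lb=0$. Now fix $\gm\in X^2_e$,
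and take $\nu=0$, $\lb_\gm=1$ and $\lb_\af=0$ for $\af\ne\gm$. Choose $v\in X$
with $w_\gm(v,v)\ne0$ and put $\rho(f)=f(v,v)$.

(a) The form $\mu(a,b)=\rho(a)\rho(b)$ defines a structure of Poisson type. For
$a=b=w_\gm$ and $d=\dl$, the two sides of \eqref{assoc} differ by
$\rho(w_\gm)\ne0$.

(b) Take $\mu$ as in Proposition \ref{solutions}(iii). The resulting transposed
Poisson structure has $\dl\cdot\dl=0$ and $\dl\cdot w_\gm=\dl$. The two properties
$\dl\cdot\dl=0$ and $\dl\cdot L\ne0$ are invariant under isomorphisms, since
$\gen\dl$ is the center of $L$. On the other hand, any sum \eqref{sum} has
$\dl\cdot f=\mu(\dl,f)\dl$. If its central summand is associative, then
$(\dl\cdot_\mu f)\cdot_\mu f=\dl\cdot_\mu(f\cdot_\mu f)$ gives
$\mu(\dl,f)^2=\mu(\dl,\dl)\mu(f,f)$. So for such a sum $\dl\cdot\dl=0$ forces
$\dl\cdot L=0$.
\end{proof}

\begin{rem}
The discrepancy comes from \cite[Lemma 3.17]{KK}, which asserts that a
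$\lb$-structure and a structure of Poisson type are orthogonal, meaning that the
values of each lie in the annihilator of the other. The proof checks that
$\dl\cdot_\lb L=0$. The other half would require $\mu(w_\af,-)=0$ whenever
$\lb_\af\ne0$, and this need not hold.
\end{rem}

\begin{exm}\label{T2}
Let $X=\{1<2\}$ and $u_0=1$. The pair $\gm=(1,2)$ is extreme and $w_\gm=-e_2$.
Take $\lb_\gm=1$ and $\nu=0$.

Adding to $\cdot_\lb$ the structure of Poisson type whose only nonzero product of
basis elements is $e_2\cdot_\mu e_2=\dl$, we get
\[
e_1\cdot e_1=-e_2,\qquad e_1\cdot e_2=e_2,\qquad e_2\cdot e_2=e_1.
\]
Then $(e_1\cdot e_1)\cdot e_2=-e_1$, whereas $e_1\cdot(e_1\cdot e_2)=e_2$. This is
the counterexample of Corollary \ref{original}(a).

Proposition \ref{solutions}(iii) with $\rho(f)=f(2,2)$ gives the product in which
$e_1$ is the identity element and any product of two elements of
$\gen{\dl,e_{12}}$ is zero. This is the counterexample of Corollary
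\ref{original}(b). The algebra itself is known: it is $\mathrm T_{09}^{0,-1}$ in
the notation of \cite{BFK}, and it is listed in \cite[Theorem 12(iii)]{KKT}.
\end{exm}

\begin{exm}
If $X$ is a chain with $n>2$ elements, then $G$ is complete and has no bridges,
and $Z(J)=\gen{e_{1n}}$. So the transposed Poisson structures are the sums of a
structure of Poisson type and a scalar multiple of
$e_1\cdot e_1=-e_1\cdot e_n=e_n\cdot e_n=e_{1n}$, in agreement with
\cite[Theorem 11]{KKT}.
\end{exm}

\end{document}
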